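\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\tB}{\widetilde B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hm}{\mathscr H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sF}{\mathsf F}
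\newcommand{\se}{\mathsf e}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Singular Fibrations of Collapsing RCD Spaces\\ under a Dimension-Free Pinching of the Local Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a singular fibration theorem for collapsing $\RCD(\kappa,N)$ spaces in which the smallness threshold is an absolute constant. The hypothesis is that the blow-ups of the local universal covers have nearly Gaussian heat kernels. For $\RCD(\kappa,n)$ spaces it holds if the local covers have $1-\eps_0$ times the maximal volume at one scale, with $\eps_0$ independent of $n$, or if they are Reifenberg with error $c/n$. For arbitrary $N$ it follows from the Reifenberg hypothesis in the fibration theorem of S.~Huang, with no restriction on the covering radius. The conclusion is that of the bounded-curvature theory: the limit is the orbit space of a smooth $O(n)$-manifold, the frame bundles fibre smoothly over this manifold with nilmanifold fibres and affine structure group, and all isotropy groups act affinely on the fibres. The volume threshold cannot be lowered below $\sqrt{2/e}$.
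\end{abstract}

\tableofcontents

\section{Introduction}

S.~Huang \cite{Hua26} has shown that compact $\RCD(\kappa,N)$ spaces with Reifenberg local covers are topological singular fibrations over their limits. The Reifenberg error has to lie below a threshold that depends on the dimensions and comes from compactness arguments. We replace this hypothesis by a weaker one whose threshold is an absolute constant, and we obtain a fibration that is smooth and affine.

\subsection{The Problem and the Hypothesis}

For an $\RCD(\kappa,N)$ space $X$ and $x\in X$, let $\tB_\rho(x)$ be the universal cover of $B_\rho(x)$, with the lifted length metric and measure, and let $\tilde x$ be a lift of $x$. A ball of radius $t$ is \emph{$\delta$-Euclidean} if it has a map to $B_t(0)\subset\R^n$ with distortion at most $\delta t$ and $\delta t$-dense image. As in \cite{Hua26}, $X$ has \emph{$(\delta,\rho)$-Reifenberg local covers} if $B_t(\tilde x)$ is $\delta$-Euclidean for all $x$ and all $t\le\rho/3$.

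Rong \cite{Ron22} proposed conditions on local covers as a way to extend the theory of Fukaya and of Cheeger, Fukaya and Gromov \cite{Fuk88,Fuk89,CFG92} to lower Ricci bounds. Over smooth limits, a lower bound on the volumes of the local covers suffices \cite{Ron22,Wan24b}. Over singular limits, \cite[Theorem~1.3]{Hua26} gives a topological fibration if $\delta\le\delta_1(n,N)$ and $|\kappa|\rho^2\le1$, and \cite[Appendix~C]{Hua26} gives an affine one for Riemannian manifolds if $\delta\le\delta(n)$. J.~Wang \cite{Wan26} constructs topological singular fibrations and nilpotent collapsing structures for $\RCD(-(n-1),n)$ spaces with the measure $\Hm^n$, again for $\delta<\delta(n)$. Whether the threshold can be independent of the dimension is asked in \cite[Appendix~D.3]{Hua26}.

We measure closeness to Euclidean space with the heat kernel.

\begin{definition}[Gaussian Defect]\label{def:defect}
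Let $(Z,d,m)$ be an $\RCD(0,N)$ space of essential dimension $n$, with metric tensor $g$. For $x\in Z$ write the heat kernel as $p_\tau(x,\cdot)=e^{-f}$, and put
\begin{equation}\label{eq:defect}
\sD_x(\tau):=-\frac12\frac d{d\tau}\int|\nabla f|^2e^{-f}dm-\frac1\tau\int(\tr\nabla^2f)\,e^{-f}dm+\frac n{4\tau^2}.
\end{equation}
The \emph{Gaussian defect} of $Z$ is
\[
\fD(Z):=\sup_{x\in Z,\ t>0}\int_t^{2t}\tau\,\sD_x(\tau)\,d\tau .
\]
\end{definition}

On a weighted manifold, $\sD_x=\int\bigl(|\nabla^2f-g/2\tau|^2+\mathrm{Ric}_\infty(\nabla f,\nabla f)\bigr)e^{-f}dm$. The defect vanishes on $\R^n$, and it does not change when $d$ or $m$ is rescaled.

\begin{definition}[Gaussian Local Covers]\label{def:gaussian}
Let $\mathcal X$ be a family of $\RCD(\kappa,N)$ spaces and let $\rho>0$. A \emph{blow-up} of $\mathcal X$ is a pointed measured Gromov--Hausdorff limit of spaces $(\tB_\rho(x_j),r_j^{-1}d,z_j)$ with normalized measures, where $x_j$ is a point of a member of $\mathcal X$, $r_j\to0$ and $d(z_j,\tilde x_j)\to0$. The family has \emph{$(\eps,\rho)$-Gaussian local covers} of dimension $n$ if every blow-up $Z$ has essential dimension $n$ and $\fD(Z)\le\eps$.
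\end{definition}

\begin{hypothesis}[The Collapsing Sequence]\label{hyp}
Let $2\le n\le N<\infty$, $\kappa\in\R$ and $\eps,\rho>0$. The compact $\RCD(\kappa,N)$ spaces $(X_i,d_i,m_i)$ form a family with $(\eps,\rho)$-Gaussian local covers of dimension $n$, and they converge in the Gromov--Hausdorff sense to a compact space $X$.
\end{hypothesis}

\subsection{The Singular Fibration Theorem}

\begin{theorem}[Dimension-Free Singular Fibration]\label{thm:main}
There is an absolute constant $\eps_0\in(0,\frac12)$ with the following property. Assume Hypothesis~\ref{hyp} with $\eps\le\eps_0$. Then every $X_i$ has a smooth structure and a Riemannian metric $g_i$ with $|\sec_{g_i}|\le1$ and
\begin{equation}\label{eq:holder}
C^{-1}\min\{d_i,d_i^{6/5}\}\le d_{g_i}\le C\,d_i ,
\end{equation}
where $C$ does not depend on $i$. Along a subsequence the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
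\item \emph{Frame resolution.} The orthonormal frame bundles $Y_i$ of $g_i$ converge equivariantly to a closed smooth manifold $Y$ with a smooth $O(n)$-action. The space $X$ is identified with $Y/O(n)$ by a homeomorphism that satisfies \eqref{eq:holder}.
\item \emph{Affine bundle.} There are smooth equivariant fibre bundles $F_i\colon Y_i\to Y$ with nilmanifold fibres and affine structure group. The maps $F_i$ and the induced maps $f_i\colon(X_i,d_i)\to X$ are Gromov--Hausdorff approximations with errors tending to $0$.
\item \emph{Affine local form.} Let $I$ be the isotropy group of $y\in Y$, let $B$ be a linear slice at $y$, and let $\sF:=F_i^{-1}(y)$. Then $I$ acts freely and affinely on $\sF$. Over the tube about the orbit of $y$, the map $F_i$ is equivalent to $O(n)\times_I(\sF\times B)\to O(n)\times_IB$ by an equivariant, fibrewise affine diffeomorphism, and $f_i$ is equivalent to $\sF\times_IB\to B/I$.
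\item \emph{Fibres.} Every fibre of $f_i$ is diffeomorphic to an infranilmanifold.
\end{enumerate}
\end{theorem}

The second theorem verifies the hypothesis. Let $v_{\kappa,n}(r)$ be the volume of an $r$-ball in the simply connected $n$-dimensional space form of Ricci curvature $\kappa$.

\begin{theorem}[Volume and Reifenberg Criteria]\label{thm:criteria}
There are an absolute constant $c_0>0$ and constants $\delta_0(n,N)>0$ with the following property. A family of $\RCD(\kappa,N)$ spaces has $(\eps_0,\rho)$-Gaussian local covers of dimension $n\ge2$, so that Theorem~\ref{thm:main} applies to it, in each of these cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N=n$, the measures are multiples of $\Hm^n$, and for one fixed $r\in(0,\rho/3]$ all local covers satisfy
\[
\Hm^n(B_r(\tilde x))\ge(1-\eps_0)\,v_{\kappa,n}(r).
\]
\item $N=n$, and the spaces have $(c_0/n,\rho)$-Reifenberg local covers.
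\item $N\ge n$, and the spaces have $(\delta_0(n,N),\rho)$-Reifenberg local covers.
\end{enumerate}
\end{theorem}

Case (c) is the setting of \cite[Theorem~1.3]{Hua26} without the bound $|\kappa|\rho^2\le1$. There Theorem~\ref{thm:main} adds the smooth structures, the affine structure group and the affine action of isotropy groups of positive dimension. Case (b) makes the dependence of the Reifenberg threshold on the dimension explicit. Case (a) gives a threshold independent of the dimension when closeness is measured by volume. In (a) the number $1-\eps_0$ cannot be replaced by any number below $\sqrt{2/e}=0.857\ldots$ (Example~\ref{ex:sharp}).

\subsection{Proof Strategy}

With an absolute $\eps$, one cannot take a limit in a fixed dimension and arrive at $\R^n$. The proof has three steps.

\emph{Self-similarity (Section~\ref{sec:similar}).} The defect controls the failure of the heat flow to commute with the Ornstein--Uhlenbeck operators of the heat kernel measures. Hence the mean square of a solution of the backward heat equation is nearly a positive combination of powers of the time. The starting point is the entropy formula of Perelman and Ni \cite{Ni04}; see \cite{Bre25} for $\RCD$ spaces. Entropy pinching and heat kernel measures were used for regularity in \cite{HN14,CJN21}.

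\emph{A Liouville theorem (Section~\ref{sec:liouville}).} A change of base point, together with Bernstein's theorem, forces these powers to be nearly integers. It follows that the harmonic functions of growth at most $3/2$ form an $n$-dimensional space modulo constants and separate points. Gap theorems of this type, with thresholds that depend on the dimension, underlie the transformation theorems of \cite{CJN21,HH22,HP23}.

\emph{A harmonic atlas (Section~\ref{sec:atlas}).} As in homogenization \cite{AL87}, the Liouville theorem yields an estimate: harmonic functions are uniformly $C^{1,1/6}$ in harmonic charts. This sharpens the Lipschitz estimate of \cite[Lemma~6.5]{Hua26}. So the deck transformations and the transitions between local covers are uniformly $C^{1,1/6}$, and they preserve a H\"older continuous Riemannian metric. We smooth this metric by \cite{PWY99} and apply the bounded-curvature theory.

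Theorem~\ref{thm:criteria} is proved in Section~\ref{sec:criteria}.

\subsection{Scope and Inputs}

We do not decide whether the Reifenberg threshold in (b) can be made independent of $n$, and we do not find the optimal $\eps_0$. Our frames are those of the auxiliary metrics $g_i$; we do not compare them with the spectral frames of \cite{Hua26}. From that paper we use the completion of local covers and some basic facts on Reifenberg balls, but not the main theorem. The principal inputs are collected in the next section.

\section{Geometric and Analytic Preliminaries}

This section lists the results that we quote. All measures have full support.

\subsection{RCD Spaces}

In (R1)--(R4), $Z$ is an $\RCD(0,N)$ space of essential dimension $n$ \cite{BS20}, with heat semigroup $P_\tau=e^{\tau\Delta}$.

\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item \emph{Heat kernel.} For $\eta\in(0,1)$ and $j\ge0$ there is $C=C(N,\eta,j)$ with
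\[
\frac{e^{-d(x,y)^2/(4-\eta)\tau}}{C\,m(B_{\sqrt\tau}(x))}\le p_\tau(x,y),\qquad
\bigl(\sqrt\tau|\nabla p_\tau|+\tau^j|\partial_\tau^jp_\tau|\bigr)(x,y)\le\frac{C\,e^{-d(x,y)^2/(4+\eta)\tau}}{m(B_{\sqrt\tau}(x))};
\]
see \cite{JLZ16} and \cite[Section~2]{Bre25}. Heat kernels converge locally uniformly under pointed measured convergence \cite{AHT18}. These constants do not enter $\eps_0$.
\item \emph{Dimension-free inequalities} \cite{AGS15,Sav14,BGL14}. We have $|\nabla P_\tau\varphi|^2\le P_\tau|\nabla\varphi|^2$ and
\begin{gather*}
2\tau|\nabla P_\tau\varphi|^2\le P_\tau\varphi^2-(P_\tau\varphi)^2\le2\tau P_\tau|\nabla\varphi|^2,\\
P_\tau(\varphi^2\log\varphi^2)-P_\tau\varphi^2\log P_\tau\varphi^2\le4\tau P_\tau|\nabla\varphi|^2 .
\end{gather*}
Under the curvature bound $K>0$, the factor $2\tau$ on the far left improves to $(e^{2K\tau}-1)/K$.
\item \emph{Calculus} \cite{Gig18}. Test functions are the bounded Lipschitz functions in $D(\Delta)$ with Laplacian in $W^{1,2}$. For test functions $f,h,q$,
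\begin{gather}
-2\int\nabla^2f(\nabla h,\nabla q)\,dm=\int\Delta q\ip{\nabla h}{\nabla f}+\Delta h\ip{\nabla q}{\nabla f}-\Delta f\ip{\nabla q}{\nabla h}\,dm,\label{eq:hess}\\
\int\tfrac12|\nabla f|^2\Delta q-q\ip{\nabla f}{\nabla\Delta f}\,dm\ge\int q\,|\nabla^2f|^2dm\qquad\text{if }q\ge0.\label{eq:bochner}
\end{gather}
Norms are Hilbert--Schmidt norms, and $|g|^2=n$. If $N=n$, then $\tr\nabla^2=\Delta$ \cite{Han18}.
\item \emph{Harmonic functions.} They satisfy the gradient estimate \cite{Jia14} and the Harnack inequality. Along a convergent sequence of $\RCD$ spaces, locally uniform limits of harmonic functions are harmonic, and a harmonic function on the limit is such a limit on every ball \cite{AH18}. If $u$ is harmonic with polynomial growth, then (R1) and integration by parts give $P_\tau u=u$.
\item \emph{Local covers.} They exist by \cite{Wan24a}. They satisfy the $\RCD(\kappa,N)$ condition locally, and the Bishop--Gromov inequality holds for balls inside $B_{\rho/2}(\tilde x)$; compare \cite{Wan24b,Wan26}. By \cite[Proposition~5.2]{Hua26}, a time change that does not affect $B_{\rho/8}(\tilde x)$ turns $\tB_\rho(x)$ into a complete $\RCD(-C(\kappa,N,\rho),N+1)$ space. That proof applies the theorem of \cite{HS22}, which allows any $N'>N$ in place of $N+1$ and changes only $C$. So blow-ups exist along subsequences, and they are $\RCD(0,N)$ spaces.
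\end{enumerate}

\subsection{Bounded Curvature}

\begin{theorem}[Smoothing {\cite[Theorem~1.1]{PWY99}}]\label{thm:pwy}
Let $(M^n,g)$ be a closed Riemannian manifold and $\alpha\in(0,1)$. Suppose that for all $x\in M$ and $r\le r_0$ there is a local diffeomorphism $\phi\colon B_r(0)\to M$ with $\phi(0)=x$ such that the coordinates are harmonic for $\phi^*g$ and $|\phi^*g-g_{\R^n}|+r^\alpha[\phi^*g]_\alpha\le Ar^\alpha$. Then there is a metric $g'$ with $g/2\le g'\le2g$ and $|\nabla^k\mathrm{Rm}_{g'}|\le C(n,k,\alpha,A,r_0)$ for all $k$.
\end{theorem}

\begin{theorem}[Nilpotent Fibrations {\cite{Fuk88,Fuk89}, \cite[Sections~2--4]{CFG92}}]\label{thm:cfg}
Let $(M_i^n,g_i)$ be closed, with uniform bounds on the diameter, the curvature and each of its derivatives. Along a subsequence, the orthonormal frame bundles converge equivariantly to a closed Riemannian manifold $Y$ with an isometric $O(n)$-action, and they are smooth equivariant fibre bundles over $Y$. The projections are Gromov--Hausdorff approximations with errors tending to $0$. The fibres carry a smooth $O(n)$-invariant family of flat connections for which they are affinely diffeomorphic to nilmanifolds, and the structure group reduces to the affine group.
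\end{theorem}

Here $Y$ may have two components, and the fibres may be points.

\section{Entropy and Self-Similarity}\label{sec:similar}

In this section and the next, $Z$ is an $\RCD(0,N)$ space of essential dimension $n$ with $\fD(Z)\le\eps\le1$. Constants without displayed arguments are absolute. The aim of this section is Proposition~\ref{prop:similar}.

\subsection{The Entropy Identity}

Call a solution $q$ of the heat equation \emph{tame} if it is a heat kernel, the mean of two heat kernels, or of the form $q_\tau=P_{\tau-t}(\psi\,p_t(x,\cdot))$, $\tau>t$, with $\psi$ between two positive constants. By (R1), the functions $|\log q|$, $|\nabla q|/q$ and $|\partial_\tau^jq|/q$ are $O(e^{\eta d(x,\cdot)^2})$ for every $\eta>0$, locally uniformly in $\tau$. So the entropy $\sH_q:=-\int q\log q\,dm$ is smooth in $\tau$, with derivative $\sI_q:=\int|\nabla q|^2/q\,dm$.

Write $q=e^{-f}$, so that $q\nabla^2f=-\nabla^2q+dq\otimes dq/q$. Define $\sD_q$ by \eqref{eq:defect}, with the last term multiplied by $\int q\,dm$.

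\begin{lemma}[Entropy Identity]\label{lem:entropy}
For a tame solution and almost every $\tau$, we have $-\sI_q'\ge2\int|\nabla^2f|^2q\,dm$ and
\begin{gather}
\sD_q\ge\int\Bigl|\nabla^2f-\frac g{2\tau}\Bigr|^2q\,dm\ge0,\label{eq:Dpos}\\
2\tau\sD_q=-(\tau\sH_q)''+2\int\tr\nabla^2q\,dm+\frac n{2\tau}\int q\,dm.\label{eq:Did}
\end{gather}
If $q^+$, $q^-$ and $q=\frac12(q^++q^-)$ are tame and $J:=\sH_q-\frac12(\sH_{q^+}+\sH_{q^-})$, then
\begin{equation}\label{eq:J}
-2\tau\sD_q\le(\tau J)''\le\tau(\sD_{q^+}+\sD_{q^-}).
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>0$, the function $f^\sigma:=-\log(1+q/\sigma)$ is a test function. It satisfies $\partial_\tau f^\sigma=\Delta f^\sigma-|\nabla f^\sigma|^2$, $(q+\sigma)\nabla f^\sigma=-\nabla q$ and
\begin{equation}\label{eq:reg}
\nabla^2f^\sigma=\frac q{q+\sigma}\nabla^2f-\frac{q\sigma}{(q+\sigma)^2}\,df\otimes df .
\end{equation}
Differentiation and integration by parts give
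\[
\frac d{d\tau}\int\frac{|\nabla q|^2}{q+\sigma}\,dm=-2\int\tfrac12|\nabla f^\sigma|^2\Delta q-q\ip{\nabla f^\sigma}{\nabla\Delta f^\sigma}+\sigma(\Delta f^\sigma)^2\,dm .
\]
By \eqref{eq:bochner} this is at most $-2\int|\nabla^2f^\sigma|^2q\,dm$. Integrate in $\tau$ and let $\sigma\to0$. Fatou's lemma gives the first assertion, and expanding the square gives \eqref{eq:Dpos}.

Since $\int(\tr\nabla^2f)q\,dm=\sI_q-\int\tr\nabla^2q\,dm$ and $(\tau\sH_q)''=2\sI_q+\tau\sI_q'$, we get \eqref{eq:Did}. Its last two terms are linear in $q$. Hence $(\tau J)''=\tau(\sD_{q^+}+\sD_{q^-})-2\tau\sD_q$, and \eqref{eq:J} follows.
\end{proof}

\subsection{Transition Operators}

Fix $x\in Z$, and write $p_\tau:=p_\tau(x,\cdot)$, $\nu_\tau=\nu_{x,\tau}:=p_\tau m$ and $\sD:=\sD_x$. Let $\cL_\tau\ge0$ be the self-adjoint operator of the Dirichlet form
\[
\cE_\tau(\varphi,\psi):=2\tau\int\ip{\nabla\varphi}{\nabla\psi}\,d\nu_\tau
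\]
on $L^2(\nu_\tau)$. The compactly supported Lipschitz functions are a core for this form. On $\R^n$, $\cL_\tau$ is the Ornstein--Uhlenbeck operator, with spectrum $\{0,1,2,\dots\}$.

For $t<T$ let $S_{t,T}:=P_{T-t}\colon L^2(\nu_T)\to L^2(\nu_t)$. Its adjoint is $S_{t,T}^*\psi=P_{T-t}(\psi p_t)/p_T$, and both are Markov operators. For bounded data, the functions $h_\tau=S_{\tau,T}\varphi$, $h'_\tau=S_{\tau,T}\varphi'$ and $k_\tau=S^*_{t,\tau}\psi$ satisfy
\begin{equation}\label{eq:energy}
\tau\frac d{d\tau}\ip{h_\tau}{h'_\tau}_{\nu_\tau}=\cE_\tau(h_\tau,h'_\tau),\qquad
\tau\frac d{d\tau}\|k_\tau\|^2_{\nu_\tau}=-\cE_\tau(k_\tau).
\end{equation}
With the Poincar\'e inequality of (R2), this gives $\|S_{t,T}\|^2\le t/T$ on functions of mean zero.

\begin{lemma}[Hypercontractivity]\label{lem:hyper}
If $T\ge3t$, then $S_{t,T}$, $S_{t,T}^*$ and $(t/T)^{\cL_T}$ are contractions from $L^2$ to $L^4$. For every Borel set $E$,
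\[
\int(P_{7t}\mathbf 1_E)^{-1}d\nu_t\le\nu_{8t}(E)^{-4/3}.
\]
\end{lemma}

\begin{proof}
This is the argument of Gross \cite{BGL14}. Let $\varphi$ lie between positive constants and let $\alpha(\tau)=1+b/\tau$. The derivative of $\log\|h_\tau\|_{L^{\alpha(\tau)}(\nu_\tau)}$ is
\[
\frac{\alpha-1}{\int h^\alpha d\nu_\tau}\Bigl(\int h^{\alpha-2}|\nabla h|^2d\nu_\tau-\frac{\mathrm{Ent}_{\nu_\tau}(h^\alpha)}{\tau\alpha^2}\Bigr).
\]
By (R2) it has the sign of $b$; at $\alpha=0$ we use continuity. The choices $b=3t$ and $b=t$ give the bounds $L^2\to L^4$ and $L^{4/3}\to L^2$ for $S_{t,T}$, and the second is dual to the bound for $S^*_{t,T}$. The choice $b=-2t$, $T=8t$ gives the last assertion. The bound for $(t/T)^{\cL_T}$ is Gross's theorem for the inequality $\mathrm{Ent}(\varphi^2)\le2\cE_T(\varphi)$.
\end{proof}

The lower bound in \eqref{eq:J} controls the energy of $k_\tau$ at every time, and not only on average.

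\begin{lemma}[Energy of Adjoint Solutions]\label{lem:adjoint}
If $|\psi|\le1$, $k_\tau=S^*_{t,\tau}\psi$ and $a=\log(\tau/t)>0$, then $\cE_\tau(k_\tau)\le C(a+a^{-1})$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:entropy} to $q^\pm=(1\pm k/2)p$. Then $0\le J\le1$ and
\[
-\tau J'=\tau\int\frac{|\nabla k|^2}{4-k^2}\,d\nu_\tau\ge\tfrac18\cE_\tau(k_\tau).
\]
Choose $s\in(t,\tau)$ with $-sJ'(s)\le1/a$. Integrate the lower bound in \eqref{eq:J} over $[s,\tau]$, and use $J(\tau)\le J(s)$. This gives $-\tau J'(\tau)\le1/a+2\eps(1+a/\log2)$.
\end{proof}

\subsection{Commutation and Self-Similarity}

On $\R^n$ we have $S_{t,T}\cL_T=\cL_tS_{t,T}$. The next lemma bounds the error in general.

\begin{lemma}[Commutation]\label{lem:commute}
Let $\varphi$ lie in the domain of $\cE_T$, let $\psi$ be Lipschitz, and let $|\varphi|,|\psi|\le1$. With $k_\tau=S^*_{t,\tau}\psi$,
\[
\bigl|\cE_T(\varphi,S^*_{t,T}\psi)-\cE_t(S_{t,T}\varphi,\psi)\bigr|\le2\int_t^T\Bigl(\frac{\tau\sD(\tau)\,\cE_\tau(k_\tau)}{T-\tau}\Bigr)^{1/2}d\tau .
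\]
\end{lemma}

\begin{proof}
Since $\cE_t(S_{t,T}\varphi)\le\cE_T(\varphi)$, we may assume that $\varphi$ is Lipschitz with compact support. Put $h:=P_{T-\tau}\varphi$, $q:=kp$, $f:=-\log p$ and $f^\sigma:=-\log(1+p/\sigma)$. The function
\[
B(\tau):=\int\ip{\nabla h}{\nabla k}\,d\nu_\tau=\int\ip{\nabla h}{\nabla q+q\nabla f}\,dm
\]
is continuous on $[t,T]$. Let $B^\sigma$ be the last integral with $f^\sigma$ in place of $f$. On $(t,T)$ the functions $h$, $q$ and $f^\sigma$ are test functions, and $\int\ip{\nabla h}{\nabla q}\,dm$ is constant. Therefore
\begin{align*}
(B^\sigma)'&=\int\Delta q\ip{\nabla h}{\nabla f^\sigma}-q\ip{\nabla\Delta h}{\nabla f^\sigma}+q\ip{\nabla h}{\nabla(\Delta f^\sigma-|\nabla f^\sigma|^2)}\,dm\\
&=-2\int\nabla^2f^\sigma(\nabla h,\nabla q+q\nabla f^\sigma)\,dm,
\end{align*}
by integration by parts and \eqref{eq:hess}. By \eqref{eq:reg}, the last integrand is bounded by a multiple of $(|\nabla^2f|+|\nabla f|^2)(|\nabla q|+|\nabla p|)$. This is integrable over compact subintervals of $(t,T)$, by (R1) and Lemma~\ref{lem:entropy}. Letting $\sigma\to0$, we get $B'=-2\int\nabla^2f(\nabla h,\nabla k)\,d\nu_\tau$, that is,
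\[
\frac d{d\tau}\cE_\tau(h,k)=-4\tau\int\Bigl(\nabla^2f-\frac g{2\tau}\Bigr)(\nabla h,\nabla k)\,d\nu_\tau .
\]
Now use \eqref{eq:Dpos} and the bound $|\nabla h|^2\le1/(2(T-\tau))$ from (R2).
\end{proof}

Put $\se(x,T):=\int_0^T(\tau\sD_x(\tau))^{1/2}(T-\tau)^{-1/2}d\tau$. Fubini's theorem and the Cauchy--Schwarz inequality on dyadic intervals give
\begin{equation}\label{eq:good}
\int_{T_0}^{2T_0}\se(x,T)\,dT\le C\sqrt\eps\,T_0\qquad(x\in Z,\ T_0>0).
\end{equation}

\begin{proposition}[Self-Similarity]\label{prop:similar}
If $|\varphi|,|\varphi'|\le1$ and $0<t\le T$, then
\[
\bigl|\ip{S_{t,T}\varphi}{S_{t,T}\varphi'}_{\nu_t}-\ip{(t/T)^{\cL_T}\varphi}{\varphi'}_{\nu_T}\bigr|\le C\bigl(1+\log(T/t)\bigr)^2\,\se(x,T).
\]
\end{proposition}

\begin{proof}
For $s\in[t,T]$ put $\varphi_s:=(t/s)^{\cL_T}\varphi$, $\psi_s:=S_{s,T}\varphi'$ and $G(s):=\ip{S_{s,T}\varphi_s}{\psi_s}_{\nu_s}$. We have to bound $G(t)-G(T)$. For $t<s<T$, \eqref{eq:energy} gives
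\[
sG'(s)=\cE_s(S_{s,T}\varphi_s,\psi_s)-\cE_T(\varphi_s,S^*_{s,T}\psi_s).
\]
Here $|\varphi_s|,|\psi_s|\le1$, and $\psi_s$ is Lipschitz. By Lemmas~\ref{lem:adjoint} and~\ref{lem:commute},
\[
|sG'(s)|\le C\int_s^T\Bigl(\frac{\tau\sD(\tau)}{T-\tau}\Bigr)^{1/2}\Bigl(\log\frac\tau s+\frac1{\log(\tau/s)}\Bigr)^{1/2}d\tau .
\]
Integrate against $ds/s$ and exchange the integrals.
\end{proof}

\section{The Spectral Gap and a Liouville Theorem}\label{sec:liouville}

We show that the singular values of $S_{t,T}$ are close to their Euclidean values. We then describe the harmonic functions of slow growth.

\subsection{Integer Exponents}

\begin{proposition}[Integer Exponents]\label{prop:integer}
For $\Lambda\ge3$ and $\eta>0$ there is $\eps(\Lambda,\eta)>0$, independent of $n$ and $N$, with the following property. If $\eps\le\eps(\Lambda,\eta)$, then for all $x$ and $t$ the spectrum of $S^*_{t,\Lambda t}S_{t,\Lambda t}$ lies within $\eta$ of $\{0\}\cup\{1,\Lambda^{-1},\Lambda^{-2},\dots\}$.
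\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples, of arbitrary dimensions, with $\eps\to0$ and with spectral values tending to $\Lambda^{-\lambda}$, where $\lambda>0$ is not an integer. We omit the index and rescale to $t=1/\Lambda$. By \eqref{eq:good} there is $T\in[1,1+\eps^{1/4}]$ with $\se(x,T)\le C\eps^{1/4}$.

\emph{Step 1: an approximate eigenfunction.} Consider the self-adjoint operators
\[
D_1:=S_{t,1}S^*_{t,1}-S_{t,T}S^*_{t,T}\ge0,\qquad D_2:=S^*_{t,T}S_{t,T}-(t/T)^{\cL_T}.
\]
Their norms from $L^\infty$ to $L^1$ tend to $0$. For $D_2$ this is Proposition~\ref{prop:similar}. For $D_1$ it follows from $\ip{D_1\psi}\psi=\int_1^T\cE_\tau(k_\tau)\,d\tau/\tau$ and Lemma~\ref{lem:adjoint}. By Lemma~\ref{lem:hyper} and duality, both have norm at most $2$ from $L^2$ to $L^4$ and from $L^{4/3}$ to $L^2$. By the Riesz--Thorin theorem they are uniformly bounded from $L^{8/5}$ to $L^{8/3}$, and a second interpolation shows that their norms on $L^2$ tend to $0$.

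The operators $S^*S$ and $SS^*$ have the same non-zero spectrum. Hence $\cL_T$ has spectral values tending to $\lambda$. Choose unit vectors $\varphi$ whose spectral supports shrink to $\lambda$. They are bounded in $L^4$ by Lemma~\ref{lem:hyper}. So the truncation $\varphi^K$ at height $K:=\eps^{-1/16}$ satisfies $\|\varphi-\varphi^K\|_2\to0$. Put $h_\tau:=P_{T-\tau}\varphi^K$. Since $K^2\se(x,T)\to0$, Proposition~\ref{prop:similar} gives
\begin{equation}\label{eq:power}
\int h_\tau^2\,d\nu_{x,\tau}\longrightarrow\tau^\lambda\qquad(0<\tau<1).
\end{equation}

\emph{Step 2: change of base point.} For $y\in Z$ and $a\ge0$ put $s:=e^{-a}/4$ and
\[
V_y(a):=\int h_{1/2+s}^2\,d\nu_{y,s}.
\]
By \eqref{eq:good} there is $R=R(y)\in[\frac14,\frac12]$ with $\se(y,R)\le C\sqrt\eps$. Apply Proposition~\ref{prop:similar} at the base point $y$, with final time $R$, to $h_{1/2+R}$. It shows that $V_y(a)$ differs by at most $C(1+a)^2K^2\sqrt\eps$ from the Laplace transform of a positive measure. So for all $a,b\ge0$ and $j\ge0$,
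\[
\sum_{l=0}^j(-1)^l\binom jlV_y(a+lb)\ge-o(1),
\]
uniformly in $y$. Integrate against $\nu_{x,1/2}$, and use the semigroup law and \eqref{eq:power}. In the limit we find that
\[
\Bigl(\frac12+\frac{e^{-a}}4\Bigr)^\lambda=2^{-\lambda}\sum_{j\ge0}\binom\lambda j2^{-j}e^{-ja}
\]
is completely monotone in $a$. By Bernstein's theorem and the uniqueness of Laplace transforms, all the coefficients $\binom\lambda j$ are non-negative. This forces $\lambda$ to be an integer.
\end{proof}

Let $\Lambda\ge2^{20}$ and $\beta:=2\Lambda^{-1/2}$. Given $x$ and $t$, let $W_j$, $j\in\mathbb Z$, be the space of functions of mean zero in $L^2(\nu_{\Lambda^jt})$. Let
\[
A_j:=\Lambda^{1/2}S_{\Lambda^jt,\Lambda^{j+1}t}\colon W_{j+1}\to W_j ;
\]
these are contractions. The second part of the next corollary is an elementary case of the avalanche principle of \cite{GS01}.

\begin{corollary}[Dominant Subspaces]\label{cor:dominant}
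If $\eps$ is small, depending only on $\Lambda$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A_j$ is compact. It has $n$ singular values in $[1-\beta,1]$, and the others are at most $\beta$.
\item Let $v_j=A_jv_{j+1}$ and $v_{j-1}=A_{j-1}v_j$. If $\|v_j\|\ge2\|v_{j-1}\|$, then $\|v_{j+1}\|\ge\Lambda^{3/10}\|v_j\|$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The operator $S_{t,T}$ is unitarily equivalent to the operator on $L^2(m)$ with kernel
\[
p_{T-t}(y,z)\,p_t(x,y)^{1/2}\,p_T(x,z)^{-1/2}.
\]
The quadratic form $a^2/8t+b^2/4(T-t)-(a+b)^2/8T$ is positive definite. So by (R1) the kernel has Gaussian decay in $d(x,y)+d(x,z)$, uniformly for fixed $N$ and normalized measures. Thus $S_{t,T}$ is a Hilbert--Schmidt operator, and the traces of all powers of $S^*S$ are continuous under pointed measured convergence. The same then holds for the ordered singular values.

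By Proposition~\ref{prop:integer}, $\Lambda^{-3/2}$ is never an eigenvalue of $S^*_{t,\Lambda t}S_{t,\Lambda t}$. So the number of larger eigenvalues on functions of mean zero is constant on the connected set $Z\times(0,\infty)$. Letting $t\to0$ at a point with tangent cone $\R^n$ shows that this number is $n$. Proposition~\ref{prop:integer} with small $\eta$ now gives (i).

(ii) The same argument with $\Lambda^2$ gives an $n$-dimensional space $W\subset W_{j+1}$ on which $\|A_{j-1}A_jw\|\ge(1-\beta)\|w\|$. Let $\Pi$ be the projection onto the span $U_j\subset W_j$ of the first $n$ left singular vectors of $A_j$, so that $\|A_j-\Pi A_j\|\le\beta$. For $w\in W$ and $u=\Pi A_jw$ we get
\[
\|A_{j-1}u\|\ge(1-2\beta)\|w\|\ge(1-2\beta)\|u\|.
\]
In particular $\Pi A_j$ maps $W$ onto $U_j$, so $\|A_{j-1}u\|\ge(1-2\beta)\|u\|$ for all $u\in U_j$. Taking $u=\Pi v_j$ gives $\|v_{j-1}\|\ge\|v_j\|-4\beta\|v_{j+1}\|$. Since $1/8\beta\ge\Lambda^{3/10}$, this proves (ii).
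\end{proof}

\subsection{Harmonic Functions of Slow Growth}

Put $\omega(u,x,r):=\sup_{B_r(x)}|u-u(x)|$. Let $\cH(Z)$ be the space of harmonic functions on $Z$ with $\omega(u,x,r)=O(r^{3/2})$ as $r\to\infty$.

\begin{theorem}[Liouville Theorem]\label{thm:liouville}
There is an absolute $\eps_0\in(0,\frac12)$ such that the following hold if $\fD(Z)\le\eps_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega(u,x,R)\le C(N)(R/r)^{11/10}\omega(u,x,r)$ for $u\in\cH(Z)$, $x\in Z$ and $0<r\le R$.
\item $\cH(Z)/\R$ has dimension $n$.
\item $\cH(Z)$ separates the points of $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The absolute constant $\Lambda\ge2^{20}$ is fixed at the end of the proof, and $\eps_0$ after it.

(i) Let $u$ be non-constant with $u(x)=0$. The functions $v_j:=\Lambda^{-j/2}u\in W_j$ satisfy $v_j=A_jv_{j+1}$, and $\|v_j\|=O(\Lambda^{j/4})$ as $j\to\infty$. If $\|v_j\|\ge2\|v_{j-1}\|$ for some $j$, then Corollary~\ref{cor:dominant}(ii) applies at all later indices and contradicts this bound. Hence
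\begin{equation}\label{eq:slow}
\|v_j\|<2\|v_{j-1}\|\qquad\text{for all }j .
\end{equation}
Since $2\le\Lambda^{1/20}$, the non-decreasing function $M(r):=\|u\|_{\nu_{r^2}}$ satisfies $M(R)\le C(R/r)^{11/10}M(r)$.

From $u=P_{r^2}u$, (R1) and the Cauchy--Schwarz inequality we get $\omega(u,x,r)\le C(N)M(r)$. Conversely, summing over dyadic annuli outside $B_r(x)$ gives, for $\sigma\le1$,
\[
C^{-1}\sigma^{11/10}M(r)\le M(\sigma r)\le\omega(u,x,r)+C(N)e^{-c/\sigma^2}M(r).
\]
For small $\sigma=\sigma(N)$ this yields $M(r)\le C(N)\omega(u,x,r)$, and (i) follows.

(ii) By \eqref{eq:slow} and Corollary~\ref{cor:dominant}(i), the dimension is at most $n$. For the converse take $t=1$. Let $v_l\ne0$ range over the span of the first $n$ right singular vectors of $A_{l-1}$, and put $v_j:=A_jv_{j+1}$ for $j<l$. Then \eqref{eq:slow} holds for $j=l$, hence for all $j\le l$ by Corollary~\ref{cor:dominant}(ii). So there are $n$ such sequences that are orthonormal in $W_0$ and satisfy $\|v_j\|\le2^j$ for $0\le j\le l$.

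Let $l\to\infty$. Since the $A_j$ are compact, a diagonal subsequence converges in every $W_j$. We obtain $n$ solutions $h_\tau=P_{T-\tau}h_T$, $0<\tau<T<\infty$, which are orthonormal in $W_0$ and satisfy $\|h_T\|_{\nu_T}\le CT^{11/20}$ for $T\ge1$. For $T\ge1+2\tau+d(x,y)^2$, (R1) and the Cauchy--Schwarz inequality give
\[
|h_\tau(y)|+T|\partial_\tau h_\tau(y)|\le C(N)\,T^{11/20}.
\]
Letting $T\to\infty$ shows that $h$ does not depend on $\tau$. So $h$ is harmonic, and it lies in $\cH(Z)$.

(iii) Suppose that $x\ne y$ are not separated. Let $J$ be the function of Lemma~\ref{lem:entropy} for $q^+=p_\tau(x,\cdot)$ and $q^-=p_\tau(y,\cdot)$, and put $k_\tau:=q^-/q^+-1$. We compare two bounds for the decay of $J$.

The distance $\sup_E|\nu_{x,\tau}(E)-\nu_{y,\tau}(E)|$ passes continuously from $1$ to $0$. Choose $\tau_1$ at which it equals $\frac12$, and put $t:=8\tau_1$ and $T:=\Lambda t$. Pinsker's inequality gives $J(\tau_1)\ge\frac18$. By \eqref{eq:J}, the positive part of $(\tau J)''$ has integral at most $C\eps\log\Lambda$ over $[\tau_1,2T]$. Comparing $\tau J\ge0$ with its chord on this interval, we get
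\begin{equation}\label{eq:Jlower}
J(T)\ge\frac1{128\Lambda}-C\eps\log\Lambda .
\end{equation}

Next we bound $k_t$. Let $E$ be a Borel set and $b:=\nu_{y,t}(E)^{4/3}$. By Lemma~\ref{lem:hyper}, the set $\{P_{7\tau_1}\mathbf 1_E\ge b/10\}$ has $\nu_{y,\tau_1}$-measure at least $\frac9{10}$, hence $\nu_{x,\tau_1}$-measure at least $\frac25$. So $\nu_{x,t}(E)\ge b/25$. For $E=\{1+k_t>s\}$ this gives $\nu_{x,t}(E)\le25^3s^{-4}$. Therefore $\|k_t\|_{\nu_t}^2\le C_*$ with an absolute constant $C_*$.

For $u\in\cH(Z)$ we have $\int k_tu\,d\nu_t=u(y)-u(x)=0$. So $k_t$ is orthogonal to the $n$-dimensional space $\cH(Z)\cap W_0$. By \eqref{eq:slow}, every unit vector of this space is within $2\beta$ of the space $U_0$ in the proof of Corollary~\ref{cor:dominant}. The dimensions agree, so the projection of $k_t$ to $U_0$ has norm at most $2\beta\|k_t\|$. Hence $\|A_0^*k_t\|\le3\beta\|k_t\|$. Now $k_T=\Lambda^{-1/2}A_0^*k_t$, and $J$ is at most the relative entropy of $q^-$ with respect to $q^+$. Thus
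\[
J(T)\le\|k_T\|^2_{\nu_T}\le36\,C_*\Lambda^{-2}.
\]
Fix $\Lambda$ with $36\,C_*\Lambda^{-2}<1/(256\Lambda)$. For small $\eps$ this contradicts \eqref{eq:Jlower}.
\end{proof}

\section{The Harmonic Atlas and the Fibration}\label{sec:atlas}

We transfer Theorem~\ref{thm:liouville} from the blow-ups to the local covers. Throughout this section, $\mathcal X$ is a family of compact $\RCD(\kappa,N)$ spaces with $(\eps_0,\rho)$-Gaussian local covers of dimension $n$. Constants may depend on $\mathcal X$, but not on its members or their points. We put $a:=6/5$ and $b:=7/5$.

\subsection{Harmonic Functions in Harmonic Charts}

\begin{proposition}[Harmonic Charts]\label{prop:charts}
There are $s\in(0,\rho/100)$ and $C$ such that every local cover has a harmonic map $u=u_x\colon B_{2s}(\tilde x)\to\R^n$ with $u(\tilde x)=0$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
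\item $C^{-1}d(z,w)^a\le|u(z)-u(w)|\le C\,d(z,w)$.
\item The map $u$ is open.
\item Let $z\in B_s(\tilde x)$ and $R\le s$, and let $h$ be harmonic on $B_R(z)$ with $\omega(h,z,R)\le1$. Then there is $\xi\in\R^n$ with $|\xi|\le C(R)$ and
\[
\bigl|h(w)-h(z)-\ip\xi{u(w)-u(z)}\bigr|\le C(R)\,|u(w)-u(z)|^{7/6}\qquad(w\in B_R(z)).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $L\ge10$ with $C(N)L^{11/10}<L^a$, for the constant of Theorem~\ref{thm:liouville}(i). Call $h$ \emph{slow at $(z,r)$} if $0<\omega(h,z,Lr)\le L^a\omega(h,z,r)$. On a blow-up $Z$, non-constant elements of $\cH(Z)$ are slow everywhere, with strict inequality. All limits below are taken along subsequences and are locally uniform, by (R4).

\emph{Step 1: slowness propagates downwards.} There are $l\ge1$ and $s_1>0$ with the following property. If $z\in B_{s_1}(\tilde x)$, $L^{l+1}r\le s_1$, and a harmonic function on $B_{L^{l+1}r}(z)$ is slow at $(z,L^jr)$ for $1\le j\le l$, then it is slow at $(z,r)$.

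Otherwise take counterexamples with $l\to\infty$ and $s_1\to0$, normalized by $h(z)=0$ and $\omega(h,z,Lr)=1$. Rescaled by $r^{-1}$, they converge to a non-constant harmonic function of growth at most $a$ on a blow-up. It violates the strict inequality.

\emph{Step 2: the chart.} If $s_2>0$ is small, every local cover has an $n$-dimensional space $E$ of harmonic functions on $B_{2L^{l+1}s_2}(\tilde x)$, vanishing at $\tilde x$, whose non-zero elements are slow at $(z,L^js_2)$ for all $z\in B_{s_2}(\tilde x)$ and $1\le j\le l$. Indeed, along a sequence of counterexamples with $s_2\to0$ we could approximate a basis of $\cH(Z)/\R$ on the blow-up by harmonic functions. Their span would eventually have this property.

Fix such an $s_2$ with $L^{l+1}s_2\le s_1$. By Step~1 and induction,
\begin{equation}\label{eq:growth}
\omega(v,z,R)\le C(R/r)^a\omega(v,z,r)\qquad(v\in E,\ z\in B_{s_2}(\tilde x),\ r\le R\le L^{l+1}s_2).
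\end{equation}
By John's theorem, $E$ has a basis $u=(u_1,\dots,u_n)$ with $|\xi|\le\omega(\ip\xi u,\tilde x,L^ls_2)\le n|\xi|$. Then $u$ is $C$-Lipschitz on $B_{s_2}(\tilde x)$, and
\begin{equation}\label{eq:nondeg}
\omega(\ip\xi u,z,r)\ge c\,|\xi|\,r^a\qquad(z\in B_{s_2}(\tilde x),\ r\le s_2).
\end{equation}

We will use the following observation twice. Along a blow-up at points $z$ and scales $r$, choose bases of $E$ adapted in the same way to the norms $\omega(\cdot,z,r)$, and subtract their values at $z$. By \eqref{eq:growth} they converge to $n$ elements of $\cH(Z)$ that are independent modulo constants. By Theorem~\ref{thm:liouville}(ii), every element of $\cH(Z)$ is therefore a limit of elements of $E+\R$.

\emph{Step 3: injectivity.} There is $c>0$ such that any $z\ne w$ in a uniformly small ball about $\tilde x$ admit $v\in E\setminus\{0\}$ with $|v(w)-v(z)|\ge c\,\omega(v,z,d(z,w))$. Otherwise a blow-up at the scales $d(z,w)$ would contain two points at distance $1$ that $\cH(Z)$ does not separate. With \eqref{eq:nondeg} this proves (i).

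\emph{Step 4: openness.} Let $K$ be a small closed ball about $z_0$, and suppose that $u(z_0)$ is not interior to $u(K)$. Take $\zeta\notin u(K)$ near $u(z_0)$, and let $u(z)$ be a nearest point of $u(K)$ to $\zeta$. By (i), $z$ is interior to $K$. For $w\in K$,
\[
v(w):=\ip{u(w)-u(z)}{\zeta-u(z)}\le\tfrac12|u(w)-u(z)|^2\le C\,d(w,z)^2 .
\]
The Harnack inequality for $Cr^2-v$ on $B_r(z)$ gives $\omega(v,z,r)=O(r^2)$ as $r\to0$. This contradicts \eqref{eq:nondeg}.

\emph{Step 5: approximation.} Put $\mu(r):=\min_{v\in E}\omega(h-v,z,r)$, and let $v_r=\ip{\xi_r}u$ attain the minimum. We claim that $\mu(r)\le C(r/R)^b$ for $r\le R$, if $s$ is small.

Otherwise there are counterexamples with $s\to0$ and radii $r'$ such that $(R/r')^b\mu(r')\to\infty$. Choose $r\in[r',R]$ at which $r^{-b}\mu(r)$ is at least half of its supremum over $[r',R]$. Then $R/r\to\infty$, and $\mu(2^jr)\le2^{1+jb}\mu(r)$ while $2^jr\le R$. Applying \eqref{eq:growth} to the differences $v_{2^{j+1}r}-v_{2^jr}$ gives
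\[
\omega(h-v_r,z,2^kr)\le C\sum_{j\le k}2^{(k-j)a}2^{jb}\mu(r)\le C\,2^{kb}\mu(r)\qquad(2^kr\le R).
\]
Since $b<3/2$, the functions $(h-v_r)/\mu(r)$ converge, up to constants, to an element of $\cH(Z)$. That element is a limit of elements of $E+\R$, which contradicts the minimality of $v_r$. This proves the claim.

By \eqref{eq:nondeg}, $|\xi_R|\le C(R)$ and $|\xi_r-\xi_{r/2}|\le C(R)r^{b-a}$. So along $r=2^{-j}R$ the vectors $\xi_r$ converge to some $\xi$, with $|\xi_r-\xi|\le C(R)r^{b-a}$. If $r/2\le d(w,z)<r$, the left side in (iii) is at most $C(R)\bigl(r^b+r^{b-a}|u(w)-u(z)|\bigr)$. By (i), $r\le C|u(w)-u(z)|^{1/a}$, and $b/a=7/6$.
\end{proof}

\subsection{Metrics of Bounded Curvature}

The charts give a differentiable structure. We make their Euclidean norms invariant by taking a supremum, which requires no information on the deck groups.

\begin{proposition}[Uniform Smoothing]\label{prop:smooth}
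Every $X\in\mathcal X$ has a smooth structure and a Riemannian metric $\bar g$ with $|\nabla^k\mathrm{Rm}_{\bar g}|\le C(k)$ for all $k$ and $C^{-1}\min\{d,d^{a}\}\le d_{\bar g}\le Cd$.
\end{proposition}

\begin{proof}
\emph{Transitions.} By Proposition~\ref{prop:charts}(i) and (ii), $u_x(B_r(z))$ contains the ball of radius $cr^a$ about $u_x(z)$, for $z\in B_s(\tilde x)$ and $r\le s/2$. So there is a uniform $s'>0$ such that $B_{10s'}(\tilde x)$ lies in a set $U_x\subset B_s(\tilde x)$ that $u_x$ maps homeomorphically onto a Euclidean ball.

Let $z\in B_{2s'}(\tilde x)$ and $z'\in B_{2s'}(\tilde y)$ lie over the same point of $X$; the case $x=y$ is allowed. The set $U_x$ is simply connected and projects into $B_\rho(y)$. So its projection lifts to a map $\iota\colon U_x\to\tB_\rho(y)$ with $\iota(z)=z'$. This map locally preserves distance and measure, and it is $1$-Lipschitz on $B_{s'}(z)$. Hence $u_y\circ\iota$ is harmonic and bounded on $B_{s'}(z)$. By Proposition~\ref{prop:charts}(iii), the map
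\[
\Theta:=u_y\circ\iota\circ u_x^{-1}
\]
has uniformly bounded $C^{1,1/6}$ norm on a ball of uniform radius about $u_x(z)$. Exchanging $x$ and $y$ bounds $(d\Theta)^{-1}$ at $u_x(z)$. Thus the maps $u_x$ on $B_{2s'}(\tilde x)$, composed with local sections of the covers, form a $C^{1,1/6}$ atlas of $X$.

\emph{An invariant metric.} For a tangent vector $v$ of $X$ put
\[
\|v\|:=\sup_{y,z'}\Bigl(1-\frac{d(z',\tilde y)}{s'}\Bigr)_+|du_y(v_{z'})| ,
\]
where $y\in X$, $z'\in B_{2s'}(\tilde y)$ lies over the foot point of $v$, and $v_{z'}$ is the lift of $v$. Read this norm in the chart $u_x$ on $B_{s'}(\tilde x)$. The bounds on $d\Theta$ and its inverse make it uniformly equivalent to the Euclidean norm; for the lower bound let $y$ be the foot point.

A competitor $(y,z')$ of positive weight at $z$ gives the competitor $(y,\iota(w))$ at a nearby point $w$. The weights differ by at most $d(z,w)/s'$, and the differentials by at most $C|u_x(z)-u_x(w)|^{1/6}$. So the norm is uniformly $C^{1/6}$ in the chart.

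Let $g$ be its Binet--Legendre metric \cite{MT12}: the dual form $g^*(\xi,\xi)$ is $n+2$ times the average of $\xi(v)^2$ over $\{\|v\|\le1\}$. This does not depend on coordinates. If two norms differ by a factor $1+\eta\le2$, their metrics differ by a factor at most $1+C\eta$. Hence $g$ is a Riemannian metric on $X$ that is uniformly elliptic and uniformly $C^{1/6}$ in every chart $u_x$.

A segment from $0$ in the chart $u_x$ shows that $d_g(x,y)\le Cd(x,y)$ if $d(x,y)\le c$. A $g$-short curve from $x$ lifts to this chart, so $d(x,y)^a\le Cd_g(x,y)$ if $d_g(x,y)\le c$. Both are length metrics, so the distance bounds of the proposition hold for $g$.

\emph{Smoothing.} Fix $\alpha\in(0,\frac16)$. By Whitney's theorem, $X$ is $C^1$-diffeomorphic to a smooth manifold. Approximating the diffeomorphism in $C^1$, we may take it to be $C^{1,1/6}$. Mollification then gives smooth metrics that converge to $g$ in $C^\alpha$. Since $X$ is compact and the transitions are uniformly bounded, the convergence is uniform over all charts $u_x$. So we may assume that $g$ is smooth, with uniform $C^\alpha$ bounds in these charts.

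After a linear change of a chart, $g_{jk}(0)=\delta_{jk}$. On $B_{2r}(0)$ let $w$ be the $g$-harmonic map that equals the identity on the boundary. With $A^{jk}:=g^{jk}\sqrt{\det g}$, the components of $w-\mathrm{id}$ solve
\[
\partial_j\bigl(A^{jk}\partial_k(w-\mathrm{id})^i\bigr)=-\partial_j(A^{ji}-\delta^{ji}).
\]
The Schauder estimate in divergence form \cite[Section~8.11]{GT01} gives $|dw-\mathrm{id}|+r^\alpha[dw]_\alpha\le Cr^\alpha$. For uniformly small $r$, the maps $w$ therefore provide the coordinates required in Theorem~\ref{thm:pwy}, which gives $\bar g$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps_0$ be the constant of Theorem~\ref{thm:liouville}. Apply Proposition~\ref{prop:smooth} to $\{X_i\}$, and multiply the metrics by a fixed constant. This gives metrics $g_i$ with $|\sec|\le1$, \eqref{eq:holder} and bounded diameters. Theorem~\ref{thm:cfg} provides $Y$ and $F_i$.

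As in \cite[Appendix~C]{Hua26}, \eqref{eq:holder} and the Arzel\`a--Ascoli theorem show that the identity maps $(X_i,d_i)\to(X_i,d_{g_i})$ subconverge to a homeomorphism $X\to Y/O(n)$ that satisfies \eqref{eq:holder}. Under this identification, $f_i(x_i)\to x$ whenever $x_i\to x$. This proves (i) and (ii).

The group $I$ acts on the affine bundle $F_i^{-1}(B)\to B$ by automorphisms. It acts freely, because $O(n)$ acts freely on $Y_i$. Choose a connection with affine parallel transport, and average it over $I$. Parallel transport along the rays of $B$ is then an $I$-equivariant, fibrewise affine diffeomorphism $\sF\times B\to F_i^{-1}(B)$. This proves (iii).

The fibre of $f_i$ over the orbit of $y$ is $\sF/I$. Write $\sF=\Gamma\backslash G$, with $G$ simply connected and nilpotent. The identity component of the affine group of $\sF$ is the nilpotent group $G/Z(\Gamma)$, whose compact subgroups are central. So the identity component $I_0$ of $I$ acts by central translations, and $\sF/I_0$ is a nilmanifold. The finite group $I/I_0$ acts on it freely and affinely. This proves (iv).
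\end{proof}

\section{Volume and Reifenberg Criteria}\label{sec:criteria}

We prove Theorem~\ref{thm:criteria}, in the order (a), (c), (b), and then bound the volume threshold from below.

\subsection{Volume Pinching}

\begin{lemma}[Volume Bounds the Defect]\label{lem:volume}
Let $Z$ be an $\RCD(0,n)$ space with $\theta\,\omega_nr^n\le m(B_r(z))\le\omega_nr^n$ for all $z$ and $r$, where $\theta>0$ and $\omega_n=v_{0,n}(1)$. Then $Z$ has essential dimension $n$, and $\fD(Z)\le-\frac12\log\theta$.
\end{lemma}

\begin{proof}
The volume bounds pass to tangent cones, so the essential dimension is $n$. Hence $\tr\nabla^2=\Delta$. For a heat kernel put $\mathcal N:=\sH-\frac n2\log(4\pi e\tau)$. Then \eqref{eq:Did} reads $2\tau\sD=-(\tau\mathcal N)''$.

The function $G:=(4\pi\tau)^{-n/2}e^{-d(x,\cdot)^2/4\tau}$ has integral at most $1$. So $\sH\le-\int\log G\,d\nu_\tau$. The Laplacian comparison gives $\int d(x,\cdot)^2d\nu_\tau\le2n\tau$, and therefore $\mathcal N\le0$.

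By Lemma~\ref{lem:entropy} and the Cauchy--Schwarz inequality, $-\sI'\ge2\sI^2/n$, so $\sI\le n/2\tau$. The sharp logarithmic Sobolev inequality \cite{BKT24}, applied to $\sqrt{p_\tau}$, states that
\[
-\sH\le\frac n2\log\frac{\theta^{-2/n}\,\sI}{2\pi en}.
\]
Hence $\mathcal N\ge\log\theta$. The concave function $\tau\mathcal N$ thus lies between $\tau\log\theta$ and $0$, so its derivative lies in $[\log\theta,0]$. This gives $2\int_0^\infty\tau\sD\,d\tau\le-\log\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}\textup{(a)}]
Form the blow-up with the measures $r_j^{-n}\Hm^n$. The Bishop inequality \cite{DPG18} gives the upper bound in Lemma~\ref{lem:volume}. Since $d(z_j,\tilde x_j)\to0$, the Bishop--Gromov inequality at $z_j$ gives the lower bound with $\theta=1-\eps_0$ at the base point, for all radii. It then holds at all points. Finally $-\frac12\log(1-\eps_0)\le\eps_0$.
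\end{proof}

\subsection{Reifenberg Local Covers}

The Reifenberg hypothesis concerns only the centres of the covers. The next lemma extends it to nearby points. It replaces \cite[Theorem~5.5 and Lemma~5.6]{Hua26}, whose threshold depends on $N$ and which assume $|\kappa|\rho^2\le1$. By \cite[Lemma~2.5]{Hua26} we may assume that approximations are Borel and send centres to $0$, at the cost of an absolute factor in $\delta$.

\begin{lemma}[Agreement of Covers]\label{lem:agree}
There is an absolute $\delta_*>0$ with the following property. Let $X$ have $(\delta,\rho)$-Reifenberg local covers with $\delta\le\delta_*$. If $d(x,y)\le\rho/1000$, then the balls of radius $\rho/1000$ about lifts of $y$ in $\tB_\rho(x)$ and in $\tB_\rho(y)$ are isometric.
\end{lemma}

\begin{proof}
Let $\rho=1$. We first fix $x$ and prove the following claim: if $y$ is sufficiently near $x$, then a loop at $x$ of length at most $\frac1{100}$ contracts in $B_1(x)$ if and only if it contracts in $B_1(y)$.

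The loops at $x$ of length at most $\frac43$ fall into finitely many homotopy classes in $B_{3/4}(x)$. Homotopies have compact images, so for $y$ near $x$ those that contract in $B_1(x)$ also contract in $B_1(y)$. Path lifting then defines a $1$-Lipschitz map $\iota\colon B_{1/3}(\tilde x)\to\tB_1(y)$ over $X$, with $d(\iota(\tilde x),\tilde y)=d(x,y)$.

If the converse implication fails, then $\iota(x')=\iota(\tilde x)$ for a lift $x'$ of $x$ with $0<\ell:=d(x',\tilde x)\le\frac1{100}$. The number $\ell$ is bounded below independently of $y$, so we may assume $d(x,y)\le\delta\ell$. Identify the balls of radius $20\ell$ in both covers approximately with Euclidean balls, and take $10\ell$ as the unit of length.

For $v\in S^{n-1}$, join $\iota(\tilde x)$ by a geodesic to a point that corresponds to $v$. Lift this geodesic through $\iota$, starting at $\tilde x$, and let $\psi(v)\in\R^n$ correspond to the endpoint. Up to $C\delta$, the point $x'$ corresponds to $e/10$ for a unit vector $e$. Since $\iota$ is $1$-Lipschitz,
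\[
|\psi(v)|\le1+C\delta,\qquad|\psi(v)-\psi(v')|\ge|v-v'|-C\delta,\qquad|\psi(v)-e/10|\ge1-C\delta .
\]
The first two bounds give $|\psi(v)+\psi(-v)|\le C\sqrt\delta$, and then $|\ip{\psi(v)}{\psi(v')}-\ip v{v'}|\le C\sqrt\delta$. The third, at $\pm v$, gives $|\ip{\psi(v)}e|\le\frac1{20}+C\sqrt\delta$. Average $\psi$ with a fine partition of unity and take the odd part. The result is a continuous odd map within $C\delta^{1/4}$ of $\psi$, and its projection to $e^\perp$ has no zero. This contradicts the Borsuk--Ulam theorem, and the claim follows.

Now let $d(x,y)\le\frac1{1000}$, and let $\gamma$ be a loop at $y$ of length at most $\frac1{200}$. Apply the claim to the conjugates of $\gamma$ along a geodesic $\sigma$ from $y$ to $x$. It shows that the contractibility of $\gamma$ in $B_1(\sigma(t))$ is locally constant in $t$. So the same loops of length at most $\frac1{200}$ at $y$ have closed lifts in both covers. These loops determine the two balls with their distances.
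\end{proof}

Consequently, if a family has $(\delta,\rho)$-Reifenberg local covers with $\delta\le\delta_*$, then all balls of all its blow-ups are $C\delta$-Euclidean.

\begin{proof}[Proof of Theorem~\ref{thm:criteria}\textup{(c)}]
Let $(Z_j,z_j)$ be normalized $\RCD(0,N)$ spaces all of whose balls are $\delta_j$-Euclidean, where $\delta_j\to0$. By \cite[Lemma~2.6 and Corollary~2.8]{Hua26}, they converge to $\R^n$ with a multiple of Lebesgue measure, and they eventually have essential dimension $n$. By scaling, it suffices to show that $\int_1^2\tau\sD_{z_j}\,d\tau\to0$. By (R1), the entropies converge with their first derivatives. So by \eqref{eq:Did} we must show that
\[
\int_1^2\!\!\int\tr\nabla^2p\,dm\,d\tau\longrightarrow0 .
\]

By Lemma~\ref{lem:entropy} and (R1), $\int_1^2\!\int|\nabla^2p|^2/p\le C(N)$. Let $\chi$ be a cut-off function supported in $B_R(z_j)$, equal to $1$ on $B_{R/2}(z_j)$, with $|\nabla\chi|\le4/R$. By the Cauchy--Schwarz inequality, the contribution of $1-\chi$ tends to $0$ as $R\to\infty$, uniformly in $j$.

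On $B_R(z_j)$ there are harmonic $C(N)$-Lipschitz functions $u_1,\dots,u_n$ whose Hessians tend to $0$ and whose Gram matrices tend to the identity, both in $L^2$ \cite[Section~3]{BPS23}. Since the essential dimension is $n$, we have $g-\sum_kdu_k\otimes du_k\to0$ in $L^2(B_R(z_j))$. Finally
\[
\int\chi\,\nabla^2p(\nabla u_k,\nabla u_k)\,dm=-\int\ip{\nabla p}{\nabla u_k}\ip{\nabla\chi}{\nabla u_k}+\chi\,\nabla^2u_k(\nabla u_k,\nabla p)\,dm,
\]
which is at most $C(N)/R+o(1)$ in absolute value. Let $j\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{An Explicit Reifenberg Threshold}

Part (b) follows from a volume estimate. Its proof bounds the Jacobian of an averaged map, in the spirit of \cite{BCG95}.

\begin{lemma}[Volume of Reifenberg Spaces]\label{lem:reifvol}
Let $n\ge3$, and let $Z$ be an $\RCD(0,n)$ space all of whose balls are $\delta$-Euclidean. If $n\delta$ is below an absolute constant, then a multiple of $m$ satisfies the bounds of Lemma~\ref{lem:volume} with $\theta=e^{-C\sqrt{n\delta}}$.
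\end{lemma}

\begin{proof}
\emph{Step 1: continuous approximations.} Say that a map $\psi_0$ from a compact metric space to $Z$ has \emph{jumps at most $r$} if every point has a neighbourhood whose image has diameter at most $r$. We show that such a map is within $4r$ of a continuous map.

Take a fine partition of unity $\chi_k$ and points $\xi_k\in\operatorname{supp}\chi_k$. Let $\psi_1(\xi)$ minimize $\sum_k\chi_k(\xi)\,d(\cdot,\psi_0(\xi_k))^2$. Then $d(\psi_1,\psi_0)\le2r$. Let $\Phi$ be an approximation of $B_{5r}(\psi_0(\xi_0))$. For $\xi$ near $\xi_0$, comparison with the Euclidean sum of squares shows that $\Phi(\psi_1(\xi))$ is within $C\sqrt\delta\,r$ of $\sum_k\chi_k(\xi)\Phi(\psi_0(\xi_k))$, which is continuous in $\xi$. So $\psi_1$ has jumps at most $r/2$. Iterating, we obtain a continuous uniform limit.

In particular, every approximation $\Phi\colon B_t(z)\to\R^n$ has a continuous right inverse $\psi$ on $\bar B_{3t/4}(0)$, up to an error $C\delta t$.

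\emph{Step 2: Euclidean volume growth.} Each component of $\Phi$ is within $\delta t$ of a $1$-Lipschitz function. So $\Phi$ is within $\sqrt n\,\delta t$ of a $\sqrt n$-Lipschitz map $\Phi'$. The map $\Phi'\circ\psi$ is close to the identity, so its image contains $B_{t/2}(0)$. Hence $\Hm^n(B_t(z))\ge c(n)t^n$ for all $t$. By \cite{DPG18,BGHZ23}, $m$ is a multiple of $\Hm^n$, and we may assume $m=\Hm^n$.

Put $k:=n-1$. A tangent cone of $Z$ at infinity is the metric cone over an $\RCD(k-1,k)$ space $(\Sigma,d,\Hm^k)$ \cite{DPG18,Ket15}. All its balls are $C\delta$-Euclidean. By the Bishop--Gromov inequality, the bounds of Lemma~\ref{lem:volume} hold with $\theta=\Hm^k(\Sigma)/\Hm^k(S^k)$.

\emph{Step 3: the Jacobian.} An approximation of the ball of radius $2$ about the vertex gives a Borel map $\phi\colon\Sigma\to S^k$ with $|\ip{\phi(y)}{\phi(y')}-\cos d(y,y')|\le C\delta$. By Step~1 and radial projection, there is a continuous map $\psi\colon S^k\to\Sigma$ with $\phi\circ\psi$ within $C\delta$ of the identity.

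Put $\sigma:=\sqrt{k\delta}$, $t:=\sigma/k$ and $F:=P_t\phi\colon\Sigma\to\R^n$, for the heat flow of $\Sigma$. The Laplacian comparison $\Delta\cos d(y,\cdot)\ge-k\cos d(y,\cdot)$ gives
\[
1\ge|F|\ge\ip F\phi\ge e^{-\sigma}-C\delta .
\]
So $G:=F/|F|$ is a Lipschitz map close to $\phi$. It is onto, because $G\circ\psi$ is homotopic to the identity. Summing the reverse Poincar\'e inequality of (R2) over the components of $\phi$, we get
\[
|dG|^2\le\frac{(k-1)(|F|^{-2}-1)}{e^{2(k-1)t}-1}\le\frac{(k-1)(e^{2kt}-1)}{e^{2(k-1)t}-1}\Bigl(1+\frac{C\delta}\sigma\Bigr)\le k\,e^{2t}\Bigl(1+\frac{C\delta}\sigma\Bigr).
\]
The Jacobian of $G$ is at most $(|dG|^2/k)^{k/2}\le e^{\sigma+Ck\delta/\sigma}\le e^{C\sigma}$. The area formula on the rectifiable space $\Sigma$ gives $\theta\ge e^{-C\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}\textup{(b)}]
For $n=2$ this follows from (c), if $c_0\le2\delta_0(2,2)$. For $n\ge3$, Lemmas~\ref{lem:agree}, \ref{lem:reifvol} and~\ref{lem:volume} show that every blow-up has essential dimension $n$ and defect at most $C\sqrt{c_0}$. Choose $c_0$ with $C\sqrt{c_0}\le\eps_0$.
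\end{proof}

The order $1/n$ is the limit of this route through volume. The cone over the round sphere of radius $1-\delta$ has $C\delta$-Euclidean balls and volume ratio $(1-\delta)^{n-1}$.

\subsection{A Lower Bound for the Volume Threshold}

\begin{example}[Products of Spheres]\label{ex:sharp}
Let $k\ge2$, and let $M$ be the product of two round $k$-spheres of squared radius $(k-1)/(2k-1)$, so that $\mathrm{Ric}_M=2k-1$. Stirling's formula gives $\Hm^k(S^k)\sim\sqrt2\,(2\pi e/k)^{k/2}$. Hence
\[
\theta_k:=\frac{\Hm^{2k}(M)}{\Hm^{2k}(S^{2k})}\sim\sqrt2\,\Bigl(\frac{2k-2}{2k-1}\Bigr)^k\longrightarrow\sqrt{2/e}\qquad(k\to\infty).
\]
Let $\Sigma$ be the spherical suspension of $M$, and put $X_i:=\Sigma\times(\R/i^{-1}\mathbb Z)$ and $n:=2k+2$. These are $\RCD(0,n)$ spaces with the measure $\Hm^n$ \cite{Ket15}, and they collapse to $\Sigma$.

By the Bishop--Gromov inequality, every ball of $\Sigma$ has at least $\theta_k$ times the volume of the corresponding spherical ball. The ball $B_{\rho/3}(\tilde x)$ of a local cover of $X_i$ maps onto a ball of the same radius in $\Sigma\times\R$ by a local isometry. So its volume is at least $(\theta_k-o(1))\,v_{0,n}(\rho/3)$ as $\rho\to0$, uniformly in $i$ and $x$.

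The spaces $X_i$ are not manifolds, because $M$ is not a homology sphere. Hence the conclusion of Theorem~\ref{thm:main} fails if $1-\eps_0$ in Theorem~\ref{thm:criteria}(a) is replaced by a number below $\sqrt{2/e}$.
\end{example}

\end{document}
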